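\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\mean}{\operatorname{E}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\gnk}{G_{n,k}}
\numberwithin{equation}{section}

\title{On the bootstrap percolation threshold for a uniform attachment graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform attachment graph $\gnk$, the vertices $1,\dots,n$ arrive in order and each newcomer is joined to $k$ randomly drawn predecessors. Infect the vertices independently with probability $p$, and let the infection pass to any vertex with $r$ infected neighbors, where $2\le r\le k-1$. Acan and Pittel proved that the threshold for infecting the whole graph is $(\log n)^{-r/(r-1)}$, up to an iterated-logarithm factor. We give a short proof of both halves of their theorem, and replace that factor by a constant. The upper bound comes from one differential equation for a Yule tree. The lower bound comes from Markov's inequality for the sum of $1/v$ over the infected vertices $v$. We also include short proofs of their connectivity and expansion theorems and of their lower bound on the conductance.
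\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{uniform attachment graph} $\gnk$. It is grown from a single vertex by repeatedly adding a new vertex and joining it to $k$ old ones, drawn uniformly with replacement. Thus $\gnk$ is a union of $k$ independent random recursive trees. Magner, Janson, Kollias and Szpankowski~\cite{MJKS} investigated its automorphisms. Frieze, P\'erez-Gim\'enez, Pra\l{}at and Reiniger~\cite{FGPR}, and then Acan~\cite{Acan}, found values of $k$ for which it is likely to contain a perfect matching or a Hamilton cycle.

Bootstrap percolation goes back to Chalupa, Leath and Reich~\cite{CLR}. Some vertices of a graph are infected at the outset, and any other vertex catches the infection once $r$ of its neighbors have it. One asks how dense a random initial set must be for the infection to reach everybody. Janson, \L uczak, Turova and Vallier~\cite{JLTV} answered this for the binomial random graph, and Abdullah and Fountoulakis~\cite{AbF} treated preferential attachment graphs.

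For $\gnk$ with $2\le r\le k-1$, Acan and Pittel~\cite{AP} showed that the critical density is $(\log n)^{-r/(r-1)}$, up to a slowly growing factor. We know of no other proof of this theorem. For the upper bound, they embed perfect trees of growing degree and height by repeated use of Chernoff bounds, and then iterate a binomial recursion. For the lower bound, they enumerate ``witness graphs'' by degree sequence, use negative correlation of the edges, and reduce large witnesses to witnesses of logarithmic size.

Our proof needs no concentration or correlation inequalities and no subgraph counts. For the upper bound we keep one of the $k$ recursive trees and grow it in continuous time. The expected number of children of the root that are infected from within their own subtrees then solves an exact differential equation. For the lower bound we give vertex $v$ the weight $1/v$, and halt the infection as soon as its weight exceeds $p^{1/r}$, where $p$ is the initial density. Each vertex is reached by the halted process with probability $O(p)$. By Markov's inequality, the infection is likely to die out before it is halted. The resulting upper and lower bounds differ only by a constant factor.

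Several ingredients are borrowed. From~\cite{AP} we keep the plan of infecting the oldest vertices along a tree and then infecting the rest in order of arrival. Growing a recursive tree as a Yule process is classical; see Pittel~\cite{Pittel} for an application to heights and Bertoin~\cite{Bertoin} for one to bond percolation. Recursions for the infection probability of a root appear already in~\cite{CLR}, and Biskup and Schonmann~\cite{BS} use a continuous-time version on regular trees. Exposing the infected vertices one at a time is the method of Scalia-Tomba~\cite{ST} and of~\cite{JLTV}. Measuring the infected set by a weight is familiar from work on Chung--Lu graphs~\cite{AFP,FKKM}.

Section~\ref{sec:results} fixes the notation and states the results. Section~\ref{sec:BP} proves the threshold theorem, which is our main goal. Section~\ref{sec:exp} is an independent supplement, in which the connectivity and expansion theorems of~\cite{AP} are derived from a single inequality.

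\section{Main results}\label{sec:results}

\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and $\Po(x)$ for a Poisson variable with mean $x$. The integers $k$ and $r$ are fixed, and implied constants may depend on them. The abbreviation \emph{whp} means ``with probability tending to $1$ as $n\to\infty$''.

The graph $\gnk$ has vertex set $[n]$. Every vertex $v\ge2$ has $k$ \emph{selections}, each uniform on $[v-1]$, and all $k(n-1)$ selections are independent. Two vertices are joined, by a single edge, if one of them selects the other.

The initially infected set $A_0$ contains each vertex with probability $p\in(0,1]$, independently of the other vertices and of the graph. The eventually infected set $A_\infty$ is the smallest superset of $A_0$ such that no vertex outside it has $r$ or more neighbors in it. In all statements about infection we assume $2\le r\le k-1$.

We begin with the upper bound for the threshold.

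\begin{theorem}\label{thm:upper}
If
\begin{equation}\label{eq:p}
p\ge\left(\frac{16\,r!}{\log n}\right)^{r/(r-1)},
\end{equation}
then $A_\infty=[n]$ whp.
\end{theorem}

This contains \cite[Theorem 2.5]{AP}, which has $3(\log\log\log n)(\log\log\log\log n)$ in place of the constant $16\,r!$. Next comes the lower bound.

\begin{theorem}\label{thm:lower}
Let $C=1+(4k)^r$. For all $n$ and $p$, and every real $m\ge1$,
\begin{equation}\label{eq:lower}
\pr(A_\infty\text{ contains a vertex }v\le m)\le C\,p^{(r-1)/r}(1+\log n)+Cpm.
\end{equation}
In particular, if $\omega\to\infty$ and $p\le\omega^{-1}(\log n)^{-r/(r-1)}$, then whp no vertex $v\le\omega^{1/2}(\log n)^{r/(r-1)}$ is ever infected.
\end{theorem}

The second assertion is \cite[Theorem 2.6]{AP}. Theorem~\ref{thm:upper} and the case $m=1$ of~\eqref{eq:lower} show that the value of $p$ at which $\pr(A_\infty=[n])=1/2$ is $\Theta\bigl((\log n)^{-r/(r-1)}\bigr)$.

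We turn to the two supplementary results. Let $\kappa_n$ and $\delta_n$ be the vertex connectivity and the minimum degree of $\gnk$.

\begin{theorem}\label{thm:conn}
If $k\ge2$, then $\pr(\kappa_n\ne\delta_n)=O(n^{1-k})$.
\end{theorem}

The error term in \cite[Theorem 2.2]{AP} is $O(n^{-1/k})$.

For $X\subset[n]$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Let $\nabla(X)$ be the set of edges leaving $X$, and $d(X)$ the sum of the degrees in $X$. With $E$ the edge set, the \emph{conductance} $\Phi$ is the minimum of $|\nabla(X)|\,|E|/\bigl(d(X)\,d([n]\setminus X)\bigr)$ over nonempty proper subsets $X$. Put $h(x)=-x\log x-(1-x)\log(1-x)$ and
\[
F_k(\rho)=\log4+h(\rho)+k\bigl[(1+\rho)\log(1+\rho)-\rho\log\rho-\log4\bigr].
\]

\begin{theorem}\label{thm:exp}
Let $k\ge2$, and fix $\rho\in(0,1/2]$ with $F_k(\rho)<0$. Then whp $|N(X)|>\rho|X|$ for all $X$ with $1\le|X|\le n/2$. Moreover, whp $\Phi\ge\gamma/\log n$ for a constant $\gamma=\gamma(k)>0$.
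\end{theorem}

The expansion rate $\rho(k)$ in \cite[Theorem 2.3]{AP} is the first positive zero of $F_k(\rho)+2k\,h(\rho/2)$, a function that is negative near $0$ and positive at $1/2$. So Theorem~\ref{thm:exp} covers every $\rho<\rho(k)$.

The following elementary estimate will be used in the proof of Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:hits}
Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_n$ be $\sigma$-fields and let $E_i\in\mathcal F_i$. If $\sum_{i=1}^n\pr(E_i\mid\mathcal F_{i-1})\le\lambda$ almost surely, then the probability that at least $r$ of the $E_i$ occur is at most $\lambda^r$.
\end{lemma}

\begin{proof}
Let $M_i$ count the events among $E_1,\dots,E_i$ that occur. For every $j\ge0$,
\[
\pr(M_n\ge j+1)=\sum_{i=1}^n\pr(M_{i-1}=j,\ E_i)
=\mean\sum_{i=1}^n\mathbf 1_{\{M_{i-1}=j\}}\pr(E_i\mid\mathcal F_{i-1})\le\lambda\pr(M_n\ge j).\qedhere
\]
\end{proof}

\section{Bootstrap percolation}\label{sec:BP}

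Throughout this section $\theta:=p^{1/r}$.

\subsection{Upper bound for the threshold}

The first lemma reduces the problem to the oldest vertices. It is the observation made in \cite[Lemmas 3.2 and 5.1]{AP}, and we include its proof.

\begin{lemma}\label{lem:finish}
For $1\le m\le n$, we have $\pr([m]\subseteq A_\infty\text{ and }A_\infty\ne[n])\le k^4/m$.
\end{lemma}

\begin{proof}
On this event, the smallest vertex $v\notin A_\infty$ exceeds $m$ and has at most $r-1\le k-2$ neighbors in $[v-1]$. So two selections of $v$ repeat earlier selections of $v$. The probability that this happens for some $v>m$ is at most $\sum_{v>m}\binom k2\bigl(\frac{k}{v-1}\bigr)^2\le k^4/m$.
\end{proof}

Now consider a \emph{Yule process}. One individual, the root, is born at time $0$, and every individual independently bears children at the times of a Poisson process of rate $1$. Number the individuals $1,2,\dots$ in order of birth, and let $\tau_v$ be the birth time of $v$. We use two basic facts (see \cite[Chapter III]{AN}):
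\begin{itemize}
\item the population at time $t$ has mean $e^t$;
\item from time $\tau_v$ on, the individuals $1,\dots,v$ start independent copies of the process, independent of the past.
\end{itemize}
By the second fact, the parent of $v+1$ is uniform on $[v]$ and independent of the earlier parents. We may therefore take the first selection of each vertex of $\gnk$ to be its parent. We also \emph{mark} each individual independently with probability $p$, and take $A_0$ to be the set of marked individuals in $[n]$.

Call an individual \emph{good at time $t$} if it is born by time $t$, and either it is marked or at least $r$ of its children are good at time $t$. This is a recursive definition on a finite tree. If the population at time $t$ is at most $n$, that tree is a subgraph of $\gnk$, and so every good individual belongs to $A_\infty$. Let $q(t)$ be the probability that the root is good at time $t$.

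\begin{lemma}\label{lem:yule}
If \eqref{eq:p} holds, then $q(\frac12\log n)\to1$.
\end{lemma}

\begin{proof}
The function $q$ is nondecreasing; set $\Lambda(t)=\int_0^tq(s)\,ds$. Given their birth times, the children of the root are good at time $t$ independently, a child born at time $s\le t$ with probability $q(t-s)$. By Poisson thinning, the number of good children is distributed as $\Po(\Lambda(t))$. Hence
\[
q(t)=\varphi(\Lambda(t)),\qquad\text{where }\varphi(x):=p+(1-p)\pr(\Po(x)\ge r).
\]
In particular $q$ is continuous, and $\Lambda'=\varphi(\Lambda)$ with $\Lambda(0)=0$.

The function $\varphi$ is nondecreasing and at least $p$. For $x\le1$ we also have $\varphi(x)\ge\pr(\Po(x)=r)\ge x^r/(3\,r!)$. Separating variables and splitting the range of integration at $\theta$ and $1$, we get
\[
t=\int_0^{\Lambda(t)}\frac{dx}{\varphi(x)}
\le\frac\theta p+3\,r!\int_\theta^1\frac{dx}{x^r}+3\,r!\,\Lambda(t)
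\le4\,r!\,p^{-(r-1)/r}+3\,r!\,\Lambda(t).
\]
By~\eqref{eq:p}, the first term on the right is at most $\frac14\log n$. For $t=\frac12\log n$ this forces $\Lambda(t)\to\infty$, and so $q(t)\ge\pr(\Po(\Lambda(t))\ge r)\to1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
Fix $v$ and let $t=\frac12\log n$. The individual $v$ and its descendants form a copy of the marked process, so $v$ is good at time $\tau_v+t$ with probability $q(t)$. The whole population at that time has mean $ve^t=v\sqrt n$, so it exceeds $n$ with probability at most $v/\sqrt n$. By Lemma~\ref{lem:yule},
\[
\pr(v\notin A_\infty)\le1-q(t)+v/\sqrt n\to0.
\]
Thus $[m]\subseteq A_\infty$ whp for every fixed $m$. Lemma~\ref{lem:finish} gives $\limsup_n\pr(A_\infty\ne[n])\le k^4/m$, and $m$ is arbitrary.
\end{proof}

\subsection{Lower bound for the threshold}

Define the \emph{weight} of a set $S\subseteq[n]$ by $W(S)=\sum_{v\in S}1/v$. A set of small weight is sparse in every initial segment:
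\begin{equation}\label{eq:sparse}
|S\cap[j]|\le j\,W(S)\qquad(j\ge1).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
We may assume $\theta\le1/2$, since otherwise $Cp>1$ and \eqref{eq:lower} is trivial.

Reveal $A_0$. We maintain a set $S$ of \emph{explored} vertices, initially empty, and the set
\[
B=A_0\cup\{v:\ v\text{ has at least $r$ neighbors in }S\}.
\]
As long as $B\ne S$ and $W(B)\le\theta$, we take the smallest $u\in B\setminus S$ and explore it. This means that we reveal the selections of $u$, reveal which selections of other vertices equal $u$, add $u$ to $S$, and update $B$. At all times $S\subseteq B\subseteq A_\infty$ and $W(S)\le\theta$. Let $B^*$ be the final value of $B$. If $W(B^*)\le\theta$, then we stopped because $B=S$, and hence $B^*=A_\infty$.

We claim that
\begin{equation}\label{eq:claim}
\pr(v\in B^*)\le Cp\qquad\text{for every }v\in[n].
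\end{equation}
Condition on the history up to a step at which $u$ is about to be explored. This imposes a separate constraint on each selection: a selection of a vertex $y\notin S$ is either known to lie in $S$, or is uniform on $[y-1]\setminus S$. By~\eqref{eq:sparse}, for $y\ge2$ the latter set has at least $(y-1)/2\ge y/4$ elements. So if $v\notin S\cup\{u\}$, the conditional probability that $uv$ is an edge is at most
\[
\frac{4k}{\max(u,v)}\le\frac{4k}{u}.
\]
For $i\in[n]$, let $E_i$ be the event that step $i$ takes place and explores a neighbor of $v$ while $v$ is still unexplored. The conditional probabilities of these events sum to at most $4k$ times the final weight of $S$, hence to at most $4k\theta$. If $v\in B^*\setminus A_0$, then at least $r$ of the $E_i$ occur, because $v$ cannot be explored before it enters $B$. Lemma~\ref{lem:hits} now gives $\pr(v\in B^*)\le p+(4k\theta)^r=Cp$, which is~\eqref{eq:claim}.

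By~\eqref{eq:claim}, $\mean W(B^*)\le Cp\,(1+\log n)$. Markov's inequality and the union bound yield
\[
\pr(A_\infty\text{ contains a vertex }v\le m)\le\pr(W(B^*)>\theta)+\sum_{v\le m}\pr(v\in B^*)
\le\frac{Cp\,(1+\log n)}{\theta}+Cpm.
\]
This is~\eqref{eq:lower}. For $p\le\omega^{-1}(\log n)^{-r/(r-1)}$ and $m=\omega^{1/2}(\log n)^{r/(r-1)}$, the right side is $O(\omega^{-1/2})$, which proves the second assertion.
\end{proof}

\section{Connectivity and expansion of $\gnk$}\label{sec:exp}

Theorems~\ref{thm:conn} and~\ref{thm:exp} both follow from the next lemma. Acan~\cite[Section 3]{Acan} obtained essentially this bound for $\nu=\mu-1$ and $\nu=2\mu-1$, after showing by a bijection that the youngest vertices expand least. We use a direct product estimate, in the spirit of the argument of Mihail, Papadimitriou and Saberi~\cite[Lemma 2]{MPS} for preferential attachment.

\begin{lemma}\label{lem:cut}
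Let $\mu\ge1$, $\nu\ge0$ and $\mu+\nu\le n$. The probability that some set $X$ of size $\mu$ has $|N(X)|\le\nu$ is at most
\[
R_n(\mu,\nu):=\binom n\mu^{1-k}\binom{n-\mu}{\nu}\binom{\mu+\nu}{\nu}^{k}.
\]
\end{lemma}

\begin{proof}
Such a set extends to a partition $[n]=X\sqcup Y\sqcup Z$ with $|Y|=\nu$ and no edge between $X$ and $Z$. Fix one of the $\binom n\mu\binom{n-\mu}\nu$ partitions with these sizes. For $v\in X\cup Z$, let $a,b,c$ count the vertices smaller than $v$ in $X,Y,Z$ respectively. A selection of $v\in X$ avoids $Z$ with probability
\[
\frac{a+b}{a+b+c}\le\frac{a+\nu+1}{a+c+\nu+1}.
\]
Likewise, a selection of $v\in Z$ avoids $X$ with probability at most $(c+\nu+1)/(a+c+\nu+1)$. For $v=1$, which selects nothing, these bounds equal $1$. The numbers $a$, $c$ and $a+c$ run through $0,1,2,\dots$ as $v$ runs through $X$, $Z$ and $X\cup Z$ respectively. So the product of the bounds over $v\in X\cup Z$ is
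\[
\frac{(\mu+\nu)!}{\nu!}\cdot\frac{(n-\mu)!}{\nu!}\cdot\frac{\nu!}{n!}=\binom{\mu+\nu}{\nu}\Big/\binom n\mu.
\]
Raise this to the power $k$ and sum over the partitions.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:conn}}]
Let $n$ be large. We have $\kappa_n\le\delta_n\le k$, because vertex $n$ has degree at most $k$. If $\kappa_n<\delta_n$, then deleting a minimum separating set leaves no isolated vertex. The smallest remaining component $X$ therefore has size $\mu\in[2,n/2]$, and $|N(X)|\le k-1$. Since $\binom n\mu\ge(n/\mu)^\mu\ge(n/\mu)^22^{\mu-2}$,
\[
R_n(\mu,k-1)\le\left(\frac{n(\mu+1)^k}{\binom n\mu}\right)^{k-1}\le n^{1-k}\left(\frac{(\mu+1)^{k+2}}{2^{\mu-2}}\right)^{k-1}.
\]
The sum over $\mu$ is $O(n^{1-k})$, and Lemma~\ref{lem:cut} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exp}}]
Put $\nu=\lfloor\rho\mu\rfloor$. For the first assertion it suffices to show that $\sum_{1\le\mu\le n/2}R_n(\mu,\nu)\to0$. For fixed $\mu$, the summand is $O(n^{\mu+\nu-k\mu})=o(1)$. For $n>2\mu$ and $x=\mu/n$,
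\[
\frac{R_n(\mu,\nu)}{R_{n-1}(\mu,\nu)}=\frac{(1-x)^k}{1-(\mu+\nu)/n}\le\frac{(1-x)^2}{1-3x/2}\le1.
\]
Hence $R_n(\mu,\nu)\le R_{2\mu}(\mu,\nu)$. By Stirling's formula, $R_{2\mu}(\mu,\nu)=\exp\bigl(\mu F_k(\rho)+o(\mu)\bigr)$, which is summable over $\mu$. Dominated convergence gives the first assertion.

For the conductance, fix any admissible $\rho$; one exists because $F_k(0+)=(1-k)\log4<0$. By symmetry we may take $|X|\le n/2$ in the definition of $\Phi$. Since $|\nabla(X)|\ge|N(X)|$ and $d([n]\setminus X)\le2|E|$, whp $\Phi\ge\rho/(2\Delta)$, where $\Delta$ is the maximum degree. If $D_v$ is the number of selections equal to $v$, then $\mean2^{D_v}=\prod_{j=v}^{n-1}(1+1/j)^k\le n^k$. By Markov's inequality and the union bound, whp $\Delta\le k+(k+2)\log_2n$.
\end{proof}

\end{document}
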